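\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\bour}{Bour}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\adj}{adj}
\newcommand{\lar}{\longrightarrow}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[The upper bound for the Bourbaki degree]
{An elementary proof of the upper bound for the Bourbaki degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jardim, Nasrollah Nejad and Simis proved that the Bourbaki degree of a
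reduced singular plane curve is at most $e^2$, where $e$ is the least degree
of a syzygy of its gradient ideal. We give a proof of a few lines, starting
from the definition. One division in the polynomial ring shows that the
Bourbaki ideal contains the coordinates of the syzygy that defines it, and
B\'ezout's count then gives the bound. Nothing particular to gradients is
used, so the argument carries over to syzygy modules of any rank in any
number of variables.
\end{abstract}

\maketitle

\section*{Introduction}

The relations among the partial derivatives of a reduced form
$f\in R=k[x,y,z]$ of degree $d+1$ make up a graded module $\syz(J_f)$ of rank
two. Its quotient by a nonzero relation $\epsilon$ of least degree $e$ is
isomorphic to an ideal $I_\epsilon$ with no common factor, called a Bourbaki
ideal. Jardim, Nasrollah Nejad and Simis \cite{JNS} named the degree of
$R/I_\epsilon$ the {\em Bourbaki degree} of the curve $X=V(f)$. It vanishes
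exactly for free curves, and their main theorem \cite[Theorem 2.10]{JNS} says
that
\[
\bour(X)\leq e^2
\]
for every reduced singular $X$.

This inequality has been reached in several ways. Once $\bour(X)$ has been
expressed through the total Tjurina number, it is equivalent to the bound
$\tau(X)\geq d(d-e)$ of du Plessis--Wall \cite[Theorem 3.2]{dPW}, which Ellia
recovered using vector bundles \cite[Theorems 6 and 20]{Ellia}.
Dimca--Sticlaru \cite[proof of Theorem 3.5]{DS} find two coprime forms of
degree at most $e$ in $I_\epsilon$ by means of a determinantal model of this
ideal and an estimate for Koszul homology. The proof in \cite{JNS} compares
$I_\epsilon$, one prime at a time and through Ext modules, with the ideal $H$
generated by the coordinates of $\epsilon$. More recently, the bound has been
refined in \cite{ALS} and extended to three forms of equal degree in more
variables in \cite{JMN} and \cite{JMNR}. (We quote these last bounds as
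statements, and have not compared their proofs with ours.)

The present note is closest to \cite{JNS}, from which it takes the ideal $H$,
and to \cite{DS}, with which it shares the final appeal to B\'ezout. Its
contribution is to replace everything before that appeal by one observation.
Write $\epsilon=(a_1,a_2,a_3)$. If a syzygy $\alpha$ has image $p\neq 0$ in
$I_\epsilon$, then $a_i\alpha-\alpha_i\epsilon$ is divisible by $p$, and the
quotient is a syzygy with image $a_i$. Hence $H\subset I_\epsilon$. The only
tool is unique factorization. One needs no formula for the map onto
$I_\epsilon$, not even its degree, and no information on the singularities of
$X$.

The first section sets up the definitions. The second proves the theorem,
deduces the du Plessis--Wall inequalities, and compares the proof with the two
closest ones. The third treats modules of arbitrary rank.

\section{Preliminaries}

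Throughout, $k$ is an algebraically closed field.

\subsection{Common factors}

Call a subset $V$ of a polynomial ring over $k$ {\em primitive} if no
irreducible polynomial divides all its elements. Thus an ideal is primitive
exactly when it is the unit ideal or has codimension at least two. We record
two familiar facts.

\begin{Lemma}\label{gcd}
Let $V$ be primitive.
\begin{enumerate}
\item[{\rm (a)}] If $p\neq 0$ divides $vg$ for every $v\in V$, then $p$
divides $g$.
\item[{\rm (b)}] If $V$ is a $k$-vector space, it contains two coprime
elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For each irreducible factor of $p$, take $v\in V$ not divisible by it and
compare exponents.

(b) Take $0\neq a\in V$. The multiples in $V$ of an irreducible factor of $a$
form a proper subspace. As $k$ is infinite, some $b\in V$ lies outside these
finitely many subspaces.
\end{proof}

\subsection{The Bourbaki degree}

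Let $R=k[x,y,z]$, and let $f\in R$ be a reduced form of degree $d+1\geq 2$,
where ${\rm char}(k)$ does not divide $d+1$. Set $X=V(f)\subset\PP^2$,
$J_f=(f_x,f_y,f_z)$ and
\[
\syz(J_f)=\{\eta=(\eta_1,\eta_2,\eta_3)\in R^3 \mid
\eta_1f_x+\eta_2f_y+\eta_3f_z=0\},
\]
graded by the degree of the coordinates. Since $R$ is a domain,
\begin{equation}\label{saturated}
w\in R^3,\quad 0\neq p\in R,\quad pw\in\syz(J_f)
\quad\Longrightarrow\quad w\in\syz(J_f).
\end{equation}
Fix a nonzero homogeneous syzygy $\epsilon=(a_1,a_2,a_3)$ of least degree
$e=\indeg(\syz(J_f))$. The set $\{a_1,a_2,a_3\}$ is primitive, since removing
a common factor would give a syzygy of smaller degree.

\begin{Definition}[\cite{JNS}]\label{def}
The {\em Bourbaki ideal} of $\epsilon$ is the primitive homogeneous ideal
$I_\epsilon\subset R$ that fits in an exact sequence of $R$-modules
\begin{equation}\label{bourbaki}
0\to R\epsilon\lar \syz(J_f)\stackrel{\pi}{\lar} I_\epsilon\to 0,
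\end{equation}
with $\pi$ homogeneous of some degree. The {\em Bourbaki degree} of $X$ is
\[
\bour(X)=\deg(R/I_\epsilon)=\dim_k(R/I_\epsilon)_t\qquad (t\gg 0).
\]
\end{Definition}

\begin{Remark}
For completeness, we recall why the definition makes sense and agrees with the
conventions of \cite{JNS}; compare \cite[Section 2.1]{ALS} and
\cite[Section 1]{JMNR}. The proof of the theorem will use only the sequence
\eqref{bourbaki}.

(1) {\em Existence.} As $\syz(J_f)$ has rank two, one of the maps
$\eta\mapsto a_i\eta_j-a_j\eta_i$ is nonzero on it. Its kernel has rank one
and contains $\epsilon$, so it equals $R\epsilon$ by Lemma~\ref{gcd}(a).
Dividing this map by the greatest common divisor of its values gives $\pi$.

(2) {\em Uniqueness.} An isomorphism between nonzero ideals is multiplication
by a fraction, which must be constant if both ideals are primitive. That
$\bour(X)$ is independent of $\epsilon$ is seen from \eqref{formula} below.

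(3) {\em Conventions.} If $I_\epsilon=R$, then \eqref{bourbaki} splits and
$\syz(J_f)$ is free. Conversely, if $\syz(J_f)$ is free, then $\epsilon$ is
part of a basis and $I_\epsilon=R$. If $I_\epsilon\neq R$, the depth lemma
gives in turn $\depth\syz(J_f)\geq 2$, $\depth I_\epsilon\geq 2$ and
$\depth R/I_\epsilon\geq 1$. Then $R/I_\epsilon$ has dimension one and
$\bour(X)$ is its multiplicity.
\end{Remark}

\section{The upper bound for a plane curve}

\subsection{Main theorem}

The curve may be singular or smooth, free or not.

\begin{Theorem}\label{main}
Let $X=V(f)$ be a reduced plane curve, and let $\epsilon$ be a nonzero syzygy
of degree $e=\indeg(\syz(J_f))$. Then the coordinates $a_1,a_2,a_3$ of
$\epsilon$ belong to $I_\epsilon$, and
\[
\bour(X)\leq e^2.
\]
\end{Theorem}

\begin{proof}
Fix $i$, and consider the endomorphism
\[
T(\eta)=a_i\eta-\eta_i\epsilon
\]
of $\syz(J_f)$, which kills $\epsilon$. Choose a syzygy $\alpha$ with
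$p:=\pi(\alpha)\neq 0$. For every syzygy $\eta$, the element
$p\eta-\pi(\eta)\alpha$ lies in $\ker\pi=R\epsilon$, so
\[
p\,T(\eta)=\pi(\eta)\,T(\alpha).
\]
The values $\pi(\eta)$ fill the primitive ideal $I_\epsilon$. By
Lemma~\ref{gcd}(a), $T(\alpha)=pw$ for some $w\in R^3$, and $w$ is a syzygy by
\eqref{saturated}. Now $p\,\pi(w)=\pi(T(\alpha))=a_ip$, whence
$a_i=\pi(w)\in I_\epsilon$.

If $e=0$, this gives $I_\epsilon=R$ and $\bour(X)=0$. Otherwise, by
Lemma~\ref{gcd}(b), the $k$-span of $a_1,a_2,a_3$ contains two coprime forms
$a,b$ of degree $e$. They lie in $I_\epsilon$, so for $t\gg 0$ B\'ezout's
count gives
\[
\bour(X)\leq \dim_k\bigl(R/(a,b)\bigr)_t
=\tbinom{t+2}{2}-2\tbinom{t-e+2}{2}+\tbinom{t-2e+2}{2}=e^2. \qedhere
\]
\end{proof}

\subsection{The du Plessis--Wall inequalities}

Since $f$ is reduced and lies in $J_f$, the scheme ${\rm Proj}(R/J_f)$ is
finite. Its length is the total Tjurina number $\tau(X)$. As in \cite{JNS},
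the theorem turns into a bound for $\tau(X)$ through a Hilbert polynomial
computation.

\begin{Corollary}[{\cite[Theorem 3.2]{dPW}}]
One has
\[
d(d-e)\leq\tau(X)\leq d^2+e(e-d).
\]
\end{Corollary}

\begin{proof}
Let $s$ be the degree of $\pi$ and put $h(t)=\binom{t+2}{2}$. For $t\gg0$,
compute $\dim_k\syz(J_f)_t$ from its definition and from \eqref{bourbaki}:
\[
3h(t)-h(t+d)+\tau(X)=h(t-e)+h(t+s)-\bour(X).
\]
Substitute $h(t+u)=h(t)+u(t+\frac32)+\frac{u^2}{2}$. The coefficient of $t$
gives $s=e-d$, and then the constant term gives
\begin{equation}\label{formula}
\bour(X)+\tau(X)=\tfrac12(d^2+e^2+s^2)=d^2+e(e-d).
\end{equation}
It remains to use $0\leq \bour(X)\leq e^2$.
\end{proof}

\begin{Example}
Let ${\rm char}(k)=0$, and let $H$ be the ideal generated by $a_1,a_2,a_3$.
For the cusp $f=y^dz+x^{d+1}$ with $d\geq2$, considered in \cite{JNS}, one has
$\epsilon=(0,y,-dz)$ and $\tau(X)=d(d-1)$. By \eqref{formula},
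$\bour(X)=1=e^2$, and so $I_\epsilon=H=(y,z)$. For the free curve $f=xyz$ and
$\epsilon=(x,-y,0)$, the inclusion $H\subset I_\epsilon=R$ is strict.
\end{Example}

\subsection{Relation to earlier proofs}

\begin{Remark}
(1) The proof in \cite{JNS} dualizes two exact sequences and identifies $R/H$
with an ${\rm Ext}^1$. It then uses the vanishing of ${\rm Ext}^2(J_f,R)$ on
the punctured spectrum, the local freeness of $\syz(J_f)$ there, the
self-duality of a complete intersection, and the associativity formula. The
first paragraph of the proof of Theorem~\ref{main} replaces all these steps.
The inclusion $H\subset I_\epsilon$ is itself implicit in \cite{JNS}: it is
stated there for radicals, but follows from the local surjections in their
Claim~2 and the unmixedness of $I_\epsilon$.

(2) The proof in \cite{DS}, over $\mathbb C$, starts from the map
\[
v(\eta)=\det\bigl((x,y,z),\epsilon,\eta\bigr)/f.
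\]
It draws on the divisibility of this determinant by $f$, on the fact that $v$
yields the Bourbaki sequence \cite[Theorem 5.1]{DSjump}, and on the
boundedness of the Hilbert function of the syzygies modulo the Koszul
syzygies. From these it deduces that the images of the Koszul syzygies are
forms of degree $e$ with finitely many common zeros. The proof of
Theorem~\ref{main} needs none of the three inputs. It does arrive at the same
forms: for instance, $\epsilon\times(f_y,-f_x,0)=a_3(f_x,f_y,f_z)$, so
$v(f_y,-f_x,0)=(d+1)a_3$ by the Euler relation.

(3) The expression $a_i\eta-\eta_i\epsilon$ is classical: it occurs in the
homotopy showing that $a_i$ annihilates the Koszul homology of $a_1,a_2,a_3$.
The geometric picture is that of the Hartshorne--Serre correspondence
\cite[Section 1]{Har}. There $I_\epsilon$ defines the zero scheme of
$\epsilon$ as a section of a rank two bundle. This bundle is a subsheaf of
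$\mathcal O_{\PP^2}(e)^3$, so the three coordinates vanish on that scheme. The
division by $p$ proves this without first identifying $I_\epsilon$ with the
ideal of a zero scheme.
\end{Remark}

\section{Syzygy modules of arbitrary rank}

Beyond the sequence \eqref{bourbaki}, the proof used only property
\eqref{saturated}, which the kernel of any matrix has. In higher rank,
Cramer's rule supplies the operator $T$.

\begin{Proposition}\label{general}
Let $R=k[x_1,\ldots,x_n]$, and let $M\subset R^m$ be a submodule such that
$R^m/M$ is torsionfree. Consider an exact sequence
\[
0\to R^r\stackrel{A}{\lar} M\stackrel{\pi}{\lar} I\to 0,
\]
where $A$ is an $m\times r$ matrix and $I$ is an ideal of codimension two.
\begin{enumerate}
\item[{\rm (a)}] Every $r\times r$ minor of $A$ belongs to $I$.
\item[{\rm (b)}] If $I$ is homogeneous and the $j$th column of $A$ consists of
forms of degree $e_j$, then $\deg(R/I)\leq(e_1+\cdots+e_r)^2$.
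\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $B$ be the submatrix of $A$ on a set $S$ of $r$ rows, and let $\eta_S$
be the corresponding part of a column vector $\eta\in M$. The endomorphism
\[
T(\eta)=\det(B)\,\eta-A\adj(B)\,\eta_S
\]
of $M$ kills the image of $A$ and satisfies $\pi\circ T=\det(B)\,\pi$. Choose
$\alpha\in M$ with $p=\pi(\alpha)\neq0$. As before,
$p\,T(\eta)=\pi(\eta)T(\alpha)$ for all $\eta\in M$, so $T(\alpha)=pw$ with
$w\in R^m$. Since $R^m/M$ is torsionfree, $w\in M$, and then
$\det(B)=\pi(w)\in I$.

(b) Suppose that an irreducible polynomial $g$ divides all these minors. Then
the columns of $A$ are dependent over the domain $R/(g)$, so $Au=gw$ for some
$u\in R^r\setminus gR^r$ and $w\in R^m$. It follows that $w\in M$ and
$\pi(w)=0$. Hence $w=Au'$ for some $u'\in R^r$, and $u=gu'$, a contradiction.

The minors are therefore a primitive set of forms of degree
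$E=e_1+\cdots+e_r$. By (a) and Lemma~\ref{gcd}(b), the proper ideal $I$
contains two coprime forms $a,b$ of degree $E$. As $R/I$ is a quotient of
$R/(a,b)$ of the same dimension, $\deg(R/I)\leq\deg(R/(a,b))=E^2$.
\end{proof}

For $r=1$ and $m=3$, this gives the bound $\bour(J)\leq e^2$ for an ideal $J$
generated by three forms of equal degree with no common factor, in any number
of variables. That bound was obtained in \cite[Theorem 3.3]{JMN} under a local
freeness hypothesis, and in \cite{JMNR} without it.

\end{document}
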